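\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\tB}{{\widetilde B}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Polar Parts and Generalized BGW Tau-Functions]
{Polar Parts and Topological Recursion for Generalized Br\'ezin-Gross-Witten Tau-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Yang and Zhang proved that the Eynard-Orantin topological recursion on the curve $x^2y^2=x^2+S^2$ computes the connected $n$-point functions of the generalized Br\'ezin-Gross-Witten tau-functions. We give a short proof using only formal series. The Virasoro constraints prescribe the polar part in $x$ of an even series, and the recursion takes its polar part in $z=\sqrt{x^2+S^2}$. These agree because $x^2$ and $z^2$ differ by a constant. The same observation identifies the Bergman kernel.
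\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds and overview}

In Zhou's emergent geometry \cite{zhou15}, one starts from the Virasoro constraints of a partition function and expects them to produce a spectral curve, on which the correlators obey the Eynard-Orantin topological recursion \cite{eo}. Two basic examples are the Witten-Kontsevich tau-function with the Airy curve \cite{zhou13}, and the Br\'ezin-Gross-Witten (BGW) tau-function \cite{bg,gw} with the Bessel curve \cite{dn}.

The BGW model has a one-parameter deformation, due to Mironov-Morozov-Semenoff \cite{mms}. Alexandrov \cite{al} found the Virasoro constraints for these generalized BGW tau-functions, and suggested that they are governed by a topological recursion. Wang-Yang-Zhang \cite{wyz} established the recursion on the curve
\begin{equation}\label{eq-curve}
x^2y^2=x^2+S^2,
\end{equation}
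where $S$ is the deformation parameter.

The difficulty is that the constraints concern expansions at $x=\infty$, while the recursion takes a residue at the branch point $z=0$, where $z^2=x^2+S^2$. There are several ways to pass from one to the other. In \cite[\S 5.3]{wyz} the differentials are expanded in both coordinates. The recursion for the coefficients is then carried through a triangular change of basis, and recognized with the help of closed formulas for the genus zero one- and two-point correlators. Xiong-Zhou \cite{xz} prove a more general statement, with the coupling constants turned on, using constitutive relations and renormalized coordinates. Their method extends a 2025 proof by Zhou of the case considered here, which we know only from the account in \cite[\S 1.2]{xz}. Guo-Zhang \cite{gz} go in the opposite direction. They derive Virasoro constraints from the recursion on a large class of curves, by interchanging contour integrals at the branch points and then applying the residue theorem on the curve. See also Alexandrov-Norbury \cite{an} for the relation with intersection numbers.

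In this work we show that this passage requires no computation. One has
\begin{equation}\label{eq-key}
\bC[x^2]=\bC[z^2],\qquad x^{-2}\bC[[x^{-2}]]=z^{-2}\bC[[z^{-2}]],
\end{equation}
so an even Laurent series has the same polar part in $x$ as in $z$. It follows that the generating series of the Virasoro constraints, once its terms of type $(0,1)$ are moved to one side, is already the topological recursion.

\subsection{Description of main results}

Let $\cF_g(\bm t;S)$ be the genus $g$ free energy of the generalized BGW model, where $\bm t=(t_1,t_3,t_5,\dots)$, and let
\begin{equation}\label{eq-W}
W_{g,n}(x_1,\dots,x_n)=\sum_{k_1,\dots,k_n>0:\text{ odd}}
\frac{\pd^n\cF_g}{\pd t_{k_1}\cdots\pd t_{k_n}}\Big|_{\bm t=0}
x_1^{-k_1-1}\cdots x_n^{-k_n-1}
\end{equation}
be the connected $n$-point functions. Put $z_i=x_i\sqrt{1+S^2/x_i^2}$. We prove the following, whose second part is \cite[Theorem 1.1]{wyz}. The definition of the recursion is recalled in \S\ref{sec-def}.

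\begin{Theorem}\label{thm-main}
Let $S\in\bC$, and set
\[
B(x_1,x_2)=\Big(\frac{1}{(x_1-x_2)^2}+W_{0,2}(x_1,x_2)\Big)dx_1dx_2 .
\]
\begin{itemize}
\item[(1)] One has $B=dz_1dz_2/(z_1-z_2)^2$.
\item[(2)] For $2g-2+n>0$, the Eynard-Orantin invariant $\omega_{g,n}$ of the curve \eqref{eq-curve} with Bergman kernel $B$ has the following expansion at $x_1=\cdots=x_n=\infty$:
\[
\omega_{g,n}=(-1)^n\,W_{g,n}(x_1,\dots,x_n)\,dx_1\cdots dx_n .
\]
\end{itemize}
\end{Theorem}

The only input is the Virasoro constraints, which characterize the model. We need no closed formula for the correlators, no combinatorial identity and no deformation of contours. We also use no general property of the Eynard-Orantin invariants, not even their symmetry. All stable cases, including $(0,3)$ and $(1,1)$, are read off from the single equation \eqref{eq-main}, and so is the Bergman kernel.

\begin{Remark}
Several ingredients are well known. The loop equations of this model are in \cite[\S 3.4]{al}. The closest argument in spirit that we know is that of Kazarian-Zograf \cite{kz} for dessins d'enfants, who sum the constraints into a master equation and treat the residue in the recursion as a projection. Absorbing the constant $1/16$ into the two-point function is the usual device for a twisted boson, see \cite{ko} and \cite[\S 4.3]{wyz}. The logarithm in \S\ref{sec-berg} is the standard way to compare Bergman kernels in two coordinates. The shift $x^2\mapsto x^2+S^2$ appears, written in coefficients, in \cite{wyz} and \cite{an}. Our contribution is to use this shift only through \eqref{eq-key}, which removes the rest of the work.
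\end{Remark}

In \S\ref{sec-pre} we sum the Virasoro constraints into loop equations. In \S\ref{sec-curve} we obtain from them the spectral curve and the Bergman kernel, and in \S\ref{sec-eo} the topological recursion.

\section{Preliminaries of Generalized BGW Tau-Functions}\label{sec-pre}

\subsection{Virasoro constraints}

Write $\pd_k=\pd/\pd t_k$. The indices $k,a,b$ in this section run over the positive odd integers. By Alexandrov \cite[\S 3]{al}, the generalized BGW tau-function
\[
\tau=\exp(F/\hbar^2),\qquad F=\sum_{g\geq0}\hbar^{2g}\cF_g(\bm t;S),
\]
is the solution with $\tau|_{\bm t=0}=1$ of the equations $L_m\tau=0$, $m\geq0$. In the normalization of \cite[\S 2.1]{wyz},
\begin{equation}\label{eq-vir}
L_m=-\frac12\pd_{2m+1}+\frac12\sum_k kt_k\pd_{k+2m}
+\frac{\hbar^2}{4}\sum_{a+b=2m}\pd_a\pd_b
+\delta_{m,0}\Big(\frac1{16}-\frac{S^2}{4\hbar^2}\Big).
\end{equation}

\subsection{Loop equations for connected $n$-point functions}\label{sec-loop}

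We work in the ring $\bC((x^{-1}))[[x_1^{-1},\dots,x_n^{-1}]]$, in which
\[
(x-x_i)^{-2}=\sum_{j\geq1}j\,x^{j-1}x_i^{-j-1}.
\]
The words even and odd refer to the variable $x$. The polar part $[f]_-$ of a series $f$ is the sum of its terms of negative degree in $x$. Factors $dx_i$ are simply carried along, and the substitution $x\mapsto-x$ in a differential acts also on $dx$.

Define $\eta_{g,n}=\phi_{g,n}\,dx_1\cdots dx_n$, where
\[
\phi_{0,1}=1-W_{0,1},\qquad
\phi_{0,2}=\frac1{(x_1-x_2)^2}+W_{0,2},\qquad
\phi_{g,n}=(-1)^nW_{g,n}\ \text{ otherwise}.
\]
Thus $\eta_{0,2}=B$, and $\phi_{g,n}$ is even in each variable unless $(g,n)=(0,2)$. For $g,n\geq0$ put
\begin{equation}\label{eq-Q}
Q_{g,n}=\eta_{g-1,n+2}(x,-x,x_{[n]})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[n]}}
\eta_{g_1,|I|+1}(x,x_I)\,\eta_{g_2,|J|+1}(-x,x_J).
\end{equation}
Here $[n]=\{1,\dots,n\}$, $x_I=(x_i)_{i\in I}$ and $\eta_{-1,n+2}=0$. For $(g,n)=(1,0)$ the first term is $-\big(W_{0,2}(x,x)+\frac1{4x^2}\big)(dx)^2$. Let $R_{g,n}$ be the same expression with the terms containing $\eta_{0,1}$ omitted. Exchanging $(g_1,I)$ with $(g_2,J)$ shows that $Q_{g,n}/(dx)^2$ and $R_{g,n}/(dx)^2$ are even.

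\begin{Proposition}\label{prop-loop}
For all $g,n\geq0$,
\[
\big[Q_{g,n}/(dx)^2\big]_-=-\delta_{g,0}\delta_{n,0}\,S^2x^{-2}.
\]
\end{Proposition}

\begin{proof}
Set
\[
\nabla(x)=\sum_k x^{-k-1}\pd_k,\qquad
Y=1-\sum_k kt_kx^{k-1}-\nabla(x)F .
\]
By \eqref{eq-vir}, the equation $4\hbar^2\sum_{m\geq0}x^{-2m-2}\,\tau^{-1}L_m\tau=0$ reads
\begin{equation}\label{eq-master}
\Big[\,Y^2+\hbar^2\Big(\nabla(x)^2F+\frac1{4x^2}\Big)\Big]_-=S^2x^{-2}.
\end{equation}
Write $\phi^+$ and $\phi^-$ for the even and odd parts of $\phi$. Since $\nabla(x_i)\sum_k kt_kx^{k-1}$ is the even part of $(x-x_i)^{-2}$, we have
\[
\prod_{i\in I}\big(-\nabla(x_i)\big)\,Y\,\Big|_{\bm t=0}
=\sum_{g\geq0}\hbar^{2g}\,\phi^+_{g,|I|+1}(x,x_I).
\]
Apply $\prod_{i=1}^n(-\nabla(x_i))$ to \eqref{eq-master}, set $\bm t=0$, and take the coefficient of $\hbar^{2g}$. The Leibniz rule gives
\[
\Big[\phi_{g-1,n+2}(x,-x,x_{[n]})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[n]}}
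\phi^+_{g_1,|I|+1}(x,x_I)\,\phi^+_{g_2,|J|+1}(x,x_J)\Big]_-
=\delta_{g,0}\delta_{n,0}\,S^2x^{-2}.
\]
The coefficient of $(dx)^2dx_1\cdots dx_n$ in $-Q_{g,n}$ is the series in brackets with each product $\phi^+\phi^+$ replaced by $(\phi^++\phi^-)(\phi^+-\phi^-)$. The mixed terms cancel under $(g_1,I)\leftrightarrow(g_2,J)$. The terms $\phi^-\phi^-$ have no polar part, because the only nonzero $\phi^-$ is the odd part of $(x-x_i)^{-2}$.
\end{proof}

\section{Emergence of Spectral Curve and Bergman Kernel}\label{sec-curve}

\subsection{Polar parts in two coordinates}

Let
\[
z=x\sqrt{1+S^2/x^2}\ \in\ x+x^{-1}\bC[[x^{-2}]].
\]
This is an invertible change of coordinate at infinity, which turns $x\mapsto-x$ into $z\mapsto-z$. Together with the changes $x_i\mapsto z_i$, it identifies our ring with $\bC((z^{-1}))[[z_1^{-1},\dots,z_n^{-1}]]$.

\begin{Lemma}\label{lem-polar}
If $f$ is even, then $[f]_-$ is also the sum of the terms of negative degree in $z$ when $f$ is expanded in $z$.
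\end{Lemma}

\begin{proof}
Each coefficient of $f$ lies in $\bC[x^2]\oplus x^{-2}\bC[[x^{-2}]]$. Since $z^2=x^2+S^2$, the two summands are $\bC[z^2]$ and $z^{-2}\bC[[z^{-2}]]$.
\end{proof}

\subsection{The spectral curve}

For $(g,n)=(0,0)$, Proposition \ref{prop-loop} says that $[\phi_{0,1}^2]_-=S^2x^{-2}$. As $\phi_{0,1}=1+O(x^{-2})$, we get $\phi_{0,1}^2=1+S^2x^{-2}$. So $y=\phi_{0,1}=z/x$ satisfies \eqref{eq-curve}. Since $z\,dz=x\,dx$,
\begin{equation}\label{eq-01}
\eta_{0,1}=y\,dx=\frac{(dx)^2}{dz}.
\end{equation}
For $(g,n)\neq(0,0)$, two terms of \eqref{eq-Q} contain $\eta_{0,1}$, and
\[
Q_{g,n}=R_{g,n}-\eta_{0,1}(x)\big(\eta_{g,n+1}(x,x_{[n]})-\eta_{g,n+1}(-x,x_{[n]})\big).
\]
Dividing by $(dx)^2$ and using \eqref{eq-01}, we can restate Proposition \ref{prop-loop} as
\begin{equation}\label{eq-main}
\Big[\frac{\eta_{g,n+1}(x,x_{[n]})-\eta_{g,n+1}(-x,x_{[n]})}{dz}\Big]_-
=\Big[\frac{R_{g,n}}{(dx)^2}\Big]_- .
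\end{equation}

\subsection{The Bergman kernel}\label{sec-berg}

We now deduce the first part of the theorem from the case $(g,n)=(0,1)$ of \eqref{eq-main}.

\begin{proof}[Proof of Theorem \ref{thm-main}\,(1)]
Since $z^2-z_1^2=x^2-x_1^2$, we may put
\[
\Lambda=\log\frac{z-z_1}{x-x_1}=-\log\frac{z+z_1}{x+x_1}.
\]
The first expression lies in $\bC[[x^{-1},x_1^{-1}]]$, because $z-x\in x^{-1}\bC[[x^{-1}]]$ and $(x^{-j}-x_1^{-j})/(x-x_1)$ is a polynomial in $x^{-1},x_1^{-1}$ without constant term. Comparison with the second expression shows that $\Lambda$ is odd. Now consider
\[
\Delta=B(x,x_1)-\frac{dz\,dz_1}{(z-z_1)^2}
=\big(W_{0,2}-\pd_x\pd_{x_1}\Lambda\big)\,dx\,dx_1 .
\]
As $dx/dz=1+O(x^{-2})$ is even, $\Delta/dz$ is even and equal to its own polar part. We have $R_{0,1}=0$, so \eqref{eq-main} gives
\[
\Big[\frac{2\Delta}{dz}+\frac{dz_1}{(z-z_1)^2}+\frac{dz_1}{(z+z_1)^2}\Big]_-=0 .
\]
The sum of the last two terms is even and contains no negative power of $z$. By Lemma \ref{lem-polar} its polar part vanishes. Hence $\Delta=0$.
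\end{proof}

What we have proved is the identity $W_{0,2}=\pd_x\pd_{x_1}\Lambda$ in $\bC[[x^{-1},x_1^{-1}]]$. It can be restricted to $x_1=-x$, so the equality in part (1) also gives $\eta_{0,2}(x,-x)=-(dz)^2/(4z^2)$.

\section{Emergence of Eynard-Orantin Topological Recursion}\label{sec-eo}

\subsection{Eynard-Orantin invariants on the spectral curve}\label{sec-def}

We use the definition of \cite[\S 5.1]{wyz}. The curve \eqref{eq-curve} is parametrized by $x=\sqrt{z^2-S^2}$ and $y=z/x$, with critical point $z=0$ and involution $z\mapsto-z$. Although $x$ is two-valued, the data
\[
\omega_{0,1}=y\,dx=\frac{z^2dz}{z^2-S^2},\qquad
\omega_{0,2}=B=\frac{dz_1dz_2}{(z_1-z_2)^2},\qquad
(dx)^2=\frac{z^2(dz)^2}{z^2-S^2}
\]
are rational in $z$. The recursion kernel is
\begin{equation}\label{eq-K}
K(z_0,z)=\frac{\int_{-z}^{z}\omega_{0,2}(z_0,\cdot)}{2\big(\omega_{0,1}(z)-\omega_{0,1}(-z)\big)}
=\frac{dz_0}{2}\cdot\frac{z\,dz}{z_0^2-z^2}\cdot\frac1{(dx)^2}.
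\end{equation}
For $2g-1+n>0$ one defines
\begin{equation}\label{eq-eo}
\omega_{g,n+1}(z_0,z_{[n]})=\Res_{z=0}K(z_0,z)\,R^{\omega}_{g,n},
\end{equation}
where $R^\omega_{g,n}$ is $R_{g,n}$ with $\omega$ in place of $\eta$, that is,
\[
R^{\omega}_{g,n}=\omega_{g-1,n+2}(z,-z,z_{[n]})
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[n]}}
\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|J|+1}(-z,z_J),
\]
and the prime excludes the terms containing $\omega_{0,1}$.

For an even Laurent series $f$ at $z=0$, the residue of $zf(z)\,dz/(z_0^2-z^2)$ is the principal part of $f$ evaluated at $z_0$, as one sees from $1/(z_0^2-z^2)=\sum_{j\geq0}z^{2j}z_0^{-2j-2}$. Therefore \eqref{eq-eo} says
\begin{equation}\label{eq-eo2}
\omega_{g,n+1}(z,z_{[n]})=\frac{dz}{2}\cdot
\Big(\text{principal part of }\ \frac{R^\omega_{g,n}}{(dx)^2}\ \text{ at }z=0\Big).
\end{equation}

\begin{Example}
One has $R^\omega_{1,0}=-(dz)^2/(4z^2)$ and
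\[
R^\omega_{0,2}=-2\big(z_1^{-2}z_2^{-2}+O(z^2)\big)(dz)^2dz_1dz_2 .
\]
Since $(dz)^2/(dx)^2=1-S^2z^{-2}$, formula \eqref{eq-eo2} gives
\[
\omega_{1,1}=\Big(-\frac1{8z^2}+\frac{S^2}{8z^4}\Big)dz,\qquad
\omega_{0,3}=\frac{S^2\,dz\,dz_1dz_2}{z^2z_1^2z_2^2}.
\]
The leading terms at infinity agree with the values $\pd_1\cF_1=1/8$ and $\pd_1^3\cF_0=-S^2$ at $\bm t=0$, which follow from $L_0\tau=0$.
\end{Example}

\subsection{Proof of Theorem \ref{thm-main}\,(2)}

Let $2g-1+n>0$. Then $\eta_{g,n+1}/dz$ is even and equal to its own polar part, so \eqref{eq-main} becomes
\begin{equation}\label{eq-eta}
\eta_{g,n+1}(x,x_{[n]})=\frac{dz}{2}\,\Big[\frac{R_{g,n}}{(dx)^2}\Big]_- .
\end{equation}
We compare this with \eqref{eq-eo2}. We show by induction on $2g-1+n$ that the coefficient of $\omega_{g,n+1}$ is a polynomial in $z^{-1},z_1^{-1},\dots,z_n^{-1}$, and that $\omega_{g,n+1}=\eta_{g,n+1}$.

The expression $R^\omega_{g,n}$ involves only $\omega_{0,2}$, which equals $\eta_{0,2}$ by \S\ref{sec-berg}, and invariants covered by the induction hypothesis. Hence $f=R^\omega_{g,n}/(dx)^2$ is $dz_1\cdots dz_n$ times a polynomial in
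\[
z^{-1},\qquad z_i^{-1},\qquad (z-z_i)^{-2},\qquad (z+z_i)^{-2},
\]
and its expansion in the ring of \S\ref{sec-loop} is $R_{g,n}/(dx)^2$. The expansion of $(z\pm z_i)^{-2}$ in powers of $z_i^{-1}$ is the same series as its Taylor expansion at $z=0$. So $R_{g,n}/(dx)^2$, written in the variables $z,z_1,\dots,z_n$, is the Laurent expansion of $f$ at $z=0$. By Lemma \ref{lem-polar}, the right-hand sides of \eqref{eq-eo2} and \eqref{eq-eta} are equal. The principal part of $f$ is polynomial in $z^{-1},z_1^{-1},\dots,z_n^{-1}$, which completes the induction. \qed

\begin{Remark}
No step divides by $S$. We may therefore treat $S$ as a formal variable, or take $S=0$. In the latter case $\omega_{0,1}=dz$, and we recover the theorem of Do-Norbury \cite{dn} for the Bessel curve.
\end{Remark}

\begin{Remark}
For $S\neq0$, the functions $x_A=(z^2-S^2)/4$ and $y_A=2z/(z^2-S^2)$ parametrize Alexandrov's curve $x_A^2y_A^2=x_A+S^2/4$ by the $z$-line, and $y_A\,dx_A=\omega_{0,1}$. So \eqref{eq-eo} is also the topological recursion on that curve. This gives the conjecture of \cite{al} in the form proved in \cite[\S 5.1]{wyz}.
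\end{Remark}

\subsection{A remark on the kernel of type $B$}

The variant of the theorem in \cite[\S 5.4]{wyz} uses the kernel
\[
\tB=\Big(\frac1{2(x_1-x_2)^2}+\frac1{2(x_1+x_2)^2}+W_{0,2}(x_1,x_2)\Big)dx_1dx_2 .
\]
It follows at once from Theorem \ref{thm-main}.

\begin{Corollary}
Keep $\omega_{1,1}$ as initial data, and replace $B$ by $\tB$ in \eqref{eq-K} and in all other cases of \eqref{eq-eo}. Then the invariants $\omega_{g,n}$ with $2g-2+n>0$ are unchanged.
\end{Corollary}

\begin{proof}
We have $\tB=\frac12\big(B(x_1,x_2)-B(-x_1,x_2)\big)$, so
\[
(B-\tB)(z,z_i)=\frac{2zz_i\,dz\,dz_i}{(z^2-z_i^2)^2}.
\]
This form is invariant under $z\mapsto-z$, and so contributes nothing to the integral in \eqref{eq-K}. The form $\tB$ and the stable $\omega_{g,n}$ change sign under $z\mapsto-z$. Hence the terms of $R^\omega_{g,n}$ that are linear in $B-\tB$ cancel in pairs. The quadratic terms vanish to second order at $z=0$, where $K$ has at most a simple pole, so they do not affect the residue. The claim follows by induction.
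\end{proof}

\end{document}
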